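\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bb}{\bar b}
\newcommand{\dd}{\bar d}

\begin{document}

\title{ALL MEROMORPHIC INTERNAL WAVES OF A BOUSSINESQ SYSTEM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguyen, Dias and Conte listed the elliptic and degenerate elliptic traveling
waves of a Boussinesq system for internal waves with generic coefficients.
Assuming only that the dispersion coefficient $c$ is nonzero, we prove that
every meromorphic traveling wave is elliptic or degenerate elliptic. We give the
complete list in closed form, except in one resonant Hamiltonian case. In that
case the list is longer: we find new elliptic waves with three and four double
poles per period, some of which are real and bounded.
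\end{abstract}

\section{Introduction}

Long waves on the interface of two fluid layers in a channel are modelled by the
system \cite[Eq.~(28)]{BLS}
\begin{equation}\label{pde}
\begin{cases}
(1-\mu b\,\partial_x^2)\zeta_t+c_{\rm v}V_x+c_{\rm NL}(\zeta V)_x+\mu aV_{xxx}=0,\\
(1-\mu d\,\partial_x^2)V_t+c_{\rm z}\zeta_x+c_{\rm NL}VV_x+\mu c\,\zeta_{xxx}=0,
\end{cases}
\qquad \mu c_{\rm NL}\ne0,
\end{equation}
which also contains the $abcd$ systems for surface waves \cite{BCS}. We assume
$c\neq0$ throughout. Setting $\zeta=(\mu u-c_{\rm v})/c_{\rm NL}$ and
$V=(\mu v+c_0)/c_{\rm NL}$, with $u,v$ functions of $\xi=x-c_0t$, and
integrating once, we obtain
\begin{equation}\label{ode}
\begin{cases}
\bb u''+av''+uv+K_1=0,\\
cu''+\dd v''+\tfrac12v^2+cnu+K_2=0,
\end{cases}
\qquad \bb=bc_0,\quad \dd=dc_0,\quad n=\frac{c_{\rm z}}{\mu c}.
\end{equation}
Put $\delta=\bb\dd-ac$. We call the system \emph{Hamiltonian} if
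$n(\bb-\dd)=0$, and \emph{exceptional} if
\begin{equation}\label{exc}
\delta\ne0,\qquad (3\bb-2\dd)(6\dd-\bb)=32ac .
\end{equation}

Solutions polynomial in $\tanh$ and $\operatorname{sech}$ are due to Chen
\cite{Chen}. Solutions polynomial in the Jacobi function $\operatorname{cn}$
were studied by Chen, Chen and Nguyen \cite{CCN} and by Daniels and Nguyen
\cite{DN}. The closest work is that of Nguyen, Dias and Conte \cite{NDC}. They
applied the subequation method \cite{CM} to the solutions which are elliptic or
degenerate elliptic (rational in one exponential, or rational). They excluded
the cases $a=0$, $\delta=0$, $(\bb-2\dd)^2+8ac=0$ and \eqref{exc}, and they
allowed one pole of each family per period. This count needs a proof, because the
Laurent series contain an arbitrary coefficient, and a second one for infinitely
many values of the parameters. For the same reason, the theorem of Eremenko
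\cite{E}, which gives all the meromorphic waves of several other equations
\cite{CMNW}, does not apply directly. For the related H\'enon--Heiles system,
Demina and Kudryashov \cite{DK} classified the elliptic solutions of order at
most six.

Here we make no assumption on the form of the solution or on its number of poles.

\begin{theorem}
Let $c\ne0$, the other constants in \eqref{ode} being arbitrary complex numbers.
\begin{enumerate}
\item[(i)] Every solution meromorphic on $\C$ is elliptic or degenerate elliptic.
\item[(ii)] Unless the system is both exceptional and Hamiltonian, its
nonconstant meromorphic solutions are, up to translation, exactly those given by
\eqref{S0}, by \eqref{S1}--\eqref{S4} if $\delta\neq0$, and by \eqref{D1},
\eqref{D2} if $\delta=0$. They have at most two poles per period.
\item[(iii)] If the system is exceptional and Hamiltonian and $n\ne0$, then for
suitable $K_1,K_2$ it has elliptic solutions \eqref{S5}, \eqref{S6} with three
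and four double poles per period. For real coefficients, \eqref{S5} contains a
one-parameter family of real smooth periodic waves.
\end{enumerate}
\end{theorem}

The passage from Nevanlinna theory to periodicity is Eremenko's \cite{E}, and
fixing a free Laurent coefficient by a first integral is an idea used in
\cite{ELN}. Outside the exceptional case, the additional ingredient is an
auxiliary function which is regular at one family of poles, whatever the free
coefficients. In the exceptional case we construct a second order subequation
by counting dimensions, and show that it cannot hold on a whole family of Laurent
series.

\section{Singularity analysis}

\subsection{Normal form}

Let $q=\dd+\bb/2$, $k_1=cK_1-\bb K_2-\bb^3n^2/2$, $k_2=K_2+3\bb^2n^2/2$, and
\[
w=v-\bb n,\qquad U=cu-\tfrac12\bb w-\bb^2n .
\]
Then \eqref{ode} is equivalent to
\begin{equation}\label{wU}
\delta w''=wU+k_1,\qquad
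U''+nU+qw''+\tfrac12w^2+\tfrac32\bb nw+k_2=0 .
\end{equation}
If $w$ is constant, then so is $U$, except for the entire solutions
\begin{equation}\tag{S0}\label{S0}
k_1=0:\qquad w=0,\qquad U''+nU+k_2=0 .
\end{equation}
From now on the solution is meromorphic and $w$ is nonconstant.

By the second equation, $U$ is regular wherever $w$ is. Let $\xi_0$ be a pole of
$w$ of order $l$, and $\chi=\xi-\xi_0$. The first equation gives
$U=\delta l(l+1)\chi^{-2}+O(\chi^{-1})$, with $U$ regular if $\delta=0$. Comparing
$U''$, $qw''$ and $w^2$ then gives $l=2$ and $w\sim w_0\chi^{-2}$, where
\begin{equation}\label{lead}
w_0^2+12qw_0+72\delta=0,\qquad w_0\ne0 .
\end{equation}

Except in sections \ref{method} and \ref{delta0}, we assume $\delta\ne0$. Let
$w_1,w_2$ be the roots of \eqref{lead}, in either order, and define
\begin{gather}
w=w_1y,\qquad U=\delta(6y+Z+e),\label{chg}\\
\varphi=\frac{w_2}{w_1},\quad \beta=\frac6\varphi,\quad
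e=\frac{n(w_2+18\bb)}{w_1},\quad \kappa=\frac{k_1}{\delta w_1},\quad
\nu=\beta\kappa-ne-\frac{k_2}{\delta}.\nonumber
\end{gather}
Since $qw_1/\delta=-6-\beta$ and $w_1^2/(2\delta)=6\beta$, the system becomes
\begin{equation}\label{nf}
y''=6y^2+ey+\kappa+h,\qquad Z''+nZ=\beta h+\nu,\qquad h:=yZ .
\end{equation}
Exchanging $w_1$ and $w_2$ gives a second normal form, which we mark with hats.
One has $\beta\hat\beta=36$, and \eqref{exc} means $\{\beta,\hat\beta\}=\{2,18\}$.
Since $e+n=12n(\bb-\dd)/w_1$, the Hamiltonian case is $e=-n$. The function
\begin{align*}
E={}&(12-\beta)\Bigl(\frac{y'^2}2-2y^3-\frac{ey^2}2-\kappa y\Bigr)
+y'Z'-\frac{Z'^2+nZ^2}{2\beta}\\
&-6y^2Z+nyZ-\nu y-\Bigl(\kappa-\frac\nu\beta\Bigr)Z
\end{align*}
satisfies
\begin{equation}\label{dE}
E'=(e+n)\,yZ' .
\end{equation}

\subsection{Laurent series}

At a pole of \emph{family I}, $y\sim\chi^{-2}$ and $Z=O(\chi^{-1})$. If
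$\beta\ne6$ there is also a \emph{family II}, with $y\sim\varphi\chi^{-2}$ and
$Z\sim6(1-\varphi)\chi^{-2}$; it is family I of the second normal form. For
family I write $y=\sum_{j\ge0}y_j\chi^{j-2}$ and $Z=\sum_{j\ge1}Z_j\chi^{j-2}$.
For $j\geq1$,
\begin{equation}\label{rec}
\begin{split}
[(j-2)(j-3)-\beta]Z_j&=\beta\sum_{0<i<j}y_iZ_{j-i}-nZ_{j-2}+\nu\delta_{j4},\\
(j+1)(j-6)y_j&=Z_j+\sum_{0<i<j}y_i(6y_{j-i}+Z_{j-i})+ey_{j-2}+\kappa\delta_{j4}.
\end{split}
\end{equation}
The constant term in the expansion of $E$ has the form
\begin{equation}\label{Ey6}
-14(12-\beta)y_6+\text{terms independent of }y_6 .
\end{equation}
Formal solutions converge. Indeed, $M_j=|y_j|+|Z_j|$ obeys
$M_j\le Cj^{-2}(M_{j-2}+\sum_{0<i<j}M_iM_{j-i})$ for large $j$, so that
$M_j\le M^j$ by induction. For fixed $\beta$, this bound is uniform when the other
constants and the free coefficients stay bounded.

We call $\beta$ \emph{resonant} if $\beta=s(s-1)$ with an integer $s\ge2$. As
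$\beta\hat\beta=36$, both values are resonant only when $\beta=\hat\beta=6$.

\begin{lemma}\label{local}
Suppose that $\beta\neq2$ and that $y$ has a pole of family I. Put
$h_0=\nu/(2-\beta)$.
\begin{enumerate}
\item[(a)] At each such pole $h$ is regular and equals $h_0$. If $\beta\ne6$, then
$h=h_0+O(\chi^3)$.
\item[(b)] If $\beta$ is not resonant, then either $Z\equiv0$, or $e=-n$ and all
these poles carry the same Laurent series, which is even in $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{rec}, $Z_1=0$. Hence $Z$ is regular, and so is
$h=(Z''+nZ-\nu)/\beta$. Write $h=\eta_0+\eta_1\chi+\eta_2\chi^2+\cdots$. The first
equation in \eqref{nf} gives $y=\chi^{-2}-e/12+O(\chi^2)$ and, at $j=6$, the
classical condition $\eta_2=0$. Therefore
$Z=h/y=\eta_0\chi^2+\eta_1\chi^3+e\eta_0\chi^4/12+\cdots$, and the second equation
gives
\[
(2-\beta)\eta_0=\nu,\qquad (6-\beta)\eta_1=0,\qquad (e+n)\eta_0=0 .
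\]
This proves (a). Let $\beta$ be nonresonant. If $\nu=0$, then \eqref{rec} gives
$Z\equiv0$. Otherwise $e=-n$ and $E$ is constant. The only free coefficient is
$y_6$, and \eqref{Ey6} fixes it because $\beta\ne12$. The reflection
$\chi\to-\chi$ preserves $E$, so the series is even.
\end{proof}

\section{Method to find all the meromorphic solutions}\label{method}

In this section $\delta$ is arbitrary. We use the Nevanlinna functions $m,N,T$
and write $S(r)$ for any quantity which is $O(\log r+\log T(r,w))$ outside a set
of finite measure. We need the following facts \cite{Laine}.
The lemma on the logarithmic derivative gives $m(r,w^{(j)}/w)=S(r)$, and this is
$O(\log r)$ for all large $r$ if $w$ has finite order. If $T(r,w)=S(r)$, then $w$
is rational. By a \emph{differential polynomial} we mean a polynomial in
$w,w',w'',\dots$ with constant coefficients; $h=y''-6y^2-ey-\kappa$ is one.

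\begin{lemma}\label{small}
Every differential polynomial $\Phi$ satisfies $m(r,\Phi)=S(r)$. If $w$ is
rational, it is bounded at infinity. In particular $w$ has at least one pole.
\end{lemma}

\begin{proof}
Where $|w|\ge1$, equations \eqref{wU} give
\[
|U|\le|\delta|\Bigl|\frac{w''}w\Bigr|+|k_1|,\qquad
\frac{|w|}2\le|U|\Bigl(\Bigl|\frac{U''}U\Bigr|+|n|\Bigr)
+|q|\Bigl|\frac{w''}w\Bigr|+C ,
\]
the term in $U$ being absent if $U\equiv0$. Since $T(r,U)=O(T(r,w))+S(r)$, we get
$m(r,w)=S(r)$, hence $m(r,\Phi)=S(r)$. For rational $w$ the right sides are bounded
at infinity. An entire $w$ would thus be a bounded polynomial.
\end{proof}

\begin{lemma}\label{const}
An entire differential polynomial $\Phi$ which takes the same value $\Phi_0$ at
all the poles of $w$ is identically $\Phi_0$.
\end{lemma}

\begin{proof}
Otherwise $N(r,w)\le2N(r,1/(\Phi-\Phi_0))\le2m(r,\Phi)+O(1)=S(r)$. Then $w$ is
rational, so $\Phi$ is bounded and therefore constant, a contradiction.
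\end{proof}

Let $\Gamma$ be the group of periods of $w$. If its rank is less than two, we
compactify $\C/\Gamma$ by adding its \emph{ends}: $e^{k\xi}=0,\infty$ if
$\Gamma=(2\pi i/k)\mathbb Z$, and $\xi=\infty$ if $\Gamma=\{0\}$. A function is
\emph{tame} if it is meromorphic on the resulting compact curve and finite at the
ends. A tame function is elliptic or degenerate elliptic, and its polar parts
determine it up to a constant. If nonconstant, it has no more zeros than poles
modulo $\Gamma$.

\begin{lemma}\label{tame}
Let a differential polynomial $\Phi$ have finitely many poles modulo $\Gamma$, and
suppose $N(r,w)=O(N(r,\Phi))+S(r)$. Then $\Phi$ is tame.
\end{lemma}

\begin{proof}
This is clear in rank two. In rank zero, $T(r,w)=S(r)$ and Lemma \ref{small}
applies. In rank one, $T(r,w)=O(r)$, so $m(r,\Phi)=O(\log r)$. Subtracting from
$\Phi$ a tame function with the same polar parts leaves a periodic entire function
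with characteristic $O(\log r)$, that is, a constant.
\end{proof}

\section{Meromorphic solutions, nonexceptional case}

In this section $\beta,\hat\beta\ne2$. The formulas are to be read with either
order of $w_1,w_2$, and $(u,v)$ is recovered from \eqref{chg}. The origin of $\xi$
is arbitrary, and $k^2/\sinh^2k\xi$ means $\xi^{-2}$ when $k=0$.

\subsection{Solutions with one family of poles}

Order the roots so that all the poles belong to family I. This covers the double
root $\beta=6$. Lemmas \ref{local} and \ref{const} give $h\equiv h_0$. If $h_0=0$,
we obtain
\begin{equation}\tag{S1}\label{S1}
\nu=0:\qquad Z=0,\qquad y=\wp(\xi;g_2,g_3)-\frac e{12},\qquad
g_2=\frac{e^2}{12}-2\kappa,\quad g_3\text{ arbitrary}.
\end{equation}
If $h_0\ne0$, then $y$ has no zero, because $Z=h_0/y$ is regular wherever $y$ is.
A nonconstant solution of $y'^2=4y^3+ey^2+2(\kappa+h_0)y+C$ omits the value $0$
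only if $0$ is a multiple root of the right side. Hence $h_0=-\kappa$ and $C=0$.
Substitution in the equation for $Z$ gives
\begin{equation}\tag{S2}\label{S2}
e=-n,\quad \nu=(\beta-2)\kappa,\quad\kappa\ne0:\qquad
y=\frac{k^2}{\sinh^2k\xi},\quad Z=-\frac\kappa y,\quad 4k^2=-n .
\end{equation}

\subsection{Solutions with two families of poles}

Now $\beta\ne6$, and we order the roots so that $\hat\beta$ is not resonant. The
function $\hat Z$ has poles, so by Lemma \ref{local}(b) we have $e=-n$, and all the
poles of family II carry the same even series. Two of them therefore differ by a
period. Placing one at the origin, we see that they form the group $\Gamma$ and
that the solution is even.

The poles of $h$ are the points of $\Gamma$, and they have order four. At every
pole of family I the function $h-h_0$ has a zero of order at least three, whether
or not $\beta$ is resonant. Thus $N(r,y)\le3N(r,h)+S(r)$, and $h$ is tame by Lemma
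\ref{tame}. So $h-h_0$ has at most four zeros modulo $\Gamma$, and there is exactly
one pole $\omega$ of family I. By parity $\omega$ is a half-period, and by Lemma
\ref{tame} $y$ is tame.

Let $\wp$ be the Weierstrass function of $\Gamma$, possibly degenerate, and
$X=\wp-\wp(\omega)$. Then
\[
X'^2=4X^3+12\wp(\omega)X^2+4HX,\qquad H\neq0,\qquad
H/X=\wp(\xi+\omega)-\wp(\omega).
\]
The polar parts give $y=\varphi X+H/X+C$, and the first equation in \eqref{nf} gives
\[
h=6\varphi(1-\varphi)X^2+\bigl(12\wp(\omega)-12C-e\bigr)(\varphi X+H/X)+\text{const}.
\]
Since $h$ is regular at $\omega$, we have $12C=12\wp(\omega)-e$. The function
$G=Z-6(1-\varphi)X$ is entire, and the second equation reads
\[
G''+nG+6(1-\varphi)\bigl(12\wp(\omega)+n\bigr)X=\text{const}.
\]
Hence $12\wp(\omega)=-n=e$ and $C=0$. It follows that $yG=h-6(1-\varphi)Xy$ is
constant. But $y=(\varphi X^2+H)/X$ has zeros, because $X$ omits at most one value.
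So $G=0$, and the constant terms in \eqref{nf} give
\begin{equation}\tag{S3}\label{S3}
\begin{gathered}
e=-n,\quad\kappa=-4(1+\varphi)H,\quad\nu=6(1-\varphi)(2-\beta)H,\quad H\ne0:\\
y=\varphi X+\frac HX,\qquad Z=6(1-\varphi)X,\qquad X'^2=4X^3-nX^2+4HX .
\end{gathered}
\end{equation}
Conversely, \eqref{S1}--\eqref{S3} solve \eqref{nf} for every $\beta$.

\subsection{Solutions with $\delta=0$}\label{delta0}

Since $w$ has a pole, \eqref{lead} gives $q\ne0$. Put $w=-12qy$ and
$e=-3\bb n/(2q)$. Then \eqref{wU} becomes
\[
12qyU=k_1,\qquad \Phi:=12q^2(y''-6y^2-ey)=U''+nU+k_2 .
\]
If $k_1=0$, we obtain
\begin{equation}\tag{D1}\label{D1}
k_1=0:\qquad U=0,\qquad y=\wp(\xi;g_2,g_3)-\frac e{12},\qquad
g_2=\frac{e^2}{12}-\frac{k_2}{6q^2},\quad g_3\text{ arbitrary}.
\end{equation}
If $k_1\ne0$, then $U$ is entire and $y$ has no zero. At each pole
$U\sim k_1\chi^2/(12q)$, so $\Phi=k_2+k_1/(6q)$ there, and $\Phi$ is constant by
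Lemma \ref{const}. As for \eqref{S2}, this forces $\Phi=0$ and
$y=k^2/\sinh^2k\xi$ with $4k^2=e$. The equation for $U$ leaves
\begin{equation}\tag{D2}\label{D2}
n(\bb-\dd)=0,\quad k_1=-6qk_2\ne0:\qquad
y=\frac{k^2}{\sinh^2k\xi},\quad U=\frac{k_1}{12qy},\quad4k^2=-n .
\end{equation}

\medskip\noindent\textit{Remarks}.
\begin{enumerate}
\item Up to notation, \eqref{S1}--\eqref{S3} are the types of solutions found in
\cite{NDC} for generic coefficients. We have shown that neither nonelliptic
meromorphic functions nor the resonances $\beta=6,12,20,\dots$ add any other
solution with poles.
\item The Bona--Smith systems ($a=0$, $b=d$) and the KdV--KdV systems ($b=d=0$)
are never exceptional. For them the list is complete at every speed.
\end{enumerate}

\section{Meromorphic solutions, exceptional case}

Order the roots so that $\beta=2$, and put $Z=10z$, $\nu=10\gamma$. The system is
\begin{equation}\label{ex}
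y''=6y^2+10yz+ey+\kappa,\qquad z''=(2y-n)z+\gamma .
\end{equation}
We set aside the solutions with $Z\equiv0$ or $\hat Z\equiv0$, which are of type
\eqref{S1}. Family I now has the Fuchs indices $1,4,6$. With $z_j=Z_j/10$, the
recursion \eqref{rec} gives
\begin{gather*}
y_1=t,\quad y_2=-\frac{t^2}2-\frac e{12},\quad y_3=\frac{t^3}2+\frac{5nt}{12},\\
z_1=-t,\quad z_2=t^2,\quad z_3=-\frac{3t^3}2-\frac{(6n+e)t}{12},
\end{gather*}
and, at $j=4$, the condition
\begin{equation}\label{quart}
5t^4+\tfrac16(17n+2e)t^2=\gamma .
\end{equation}
Apply Lemma \ref{local}(b) to $\hat\beta=18$. There are two situations.
\begin{itemize}
\item If $e=-n$, family II contributes at most one series. For each root $t$ of
\eqref{quart}, the series of family I is determined by $p=z_4$, because
\eqref{Ey6} fixes $y_6$ as an affine function of $p$.
\item If $e\ne-n$, family II does not occur. By \eqref{dE} the residue
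$2z_4+y_1z_3-y_3z_1$ of $yz'$ vanishes, which fixes $z_4$. Moreover $t\ne0$, since
$t=0$ would give $z\equiv0$. For each $t$ the series is determined by $p=y_6$.
\end{itemize}
By induction, $y_j$ and $z_j$ are polynomials in $p$, of degree at most $j/4$ in the
first situation and at most $j/6$ in the second.

We shall prove that \emph{a given solution carries only finitely many distinct
series}. Two poles with the same series differ by a period, so Lemma \ref{tame}
will then show that $y$ is tame. Since $z$ is rational in $y,y''$, this will
complete the proof of part (i).

\subsection{A second order subequation}

Give $y,y',y''$ the weights $2,3,4$. The polynomials $R(y,y',y'')$ of weight at
most $M$ form a space whose dimension grows like $M^3$. On each of the finitely
many one-parameter series above,
\[
R=\sum_{j\ge0}R_j(p)\chi^{j-M},\qquad\deg R_j\le j/4 .
\]
The identities $R_0=\dots=R_M=0$, for all these series and for family II, amount to
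$O(M^2)$ linear conditions. For large $M$ they have a solution $R\ne0$. Then
$R(y,y',y'')$ vanishes at all the poles of $y$, hence identically by Lemma
\ref{const}.

Suppose that infinitely many series occur. Then infinitely many values of $p$ occur
with the same $t$. The coefficients $R_j(p)$ and the compatibility condition at
$j=6$ are polynomials in $p$, so they vanish identically. Thus, \emph{for every
$p\in\C$}, the series solves both \eqref{ex} and $R=0$. The next two subsections
show that this is impossible.

\subsection{Finiteness in the Hamiltonian case}

Put $p=\varepsilon^{-4}$. The Laurent coefficients of
$\varepsilon^2(y,z)(\varepsilon x)$ are polynomials in $\varepsilon$. At
$\varepsilon=0$ we get a solution, with $y\sim x^{-2}$ and $z\sim x^2$, of
\begin{equation}\label{hom}
y''=6y^2+10yz,\qquad z''=2yz,\qquad y'^2+2y'z'-5z'^2=4y^2(y+3z),
\end{equation}
which annihilates the part of $R$ of highest weight. With $A=z/y$ and $B=z'/y'$,
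\[
\frac{y''}{y^2}=6+10A,\qquad\frac{y'^2}{y^3}=\frac{4(1+3A)}{1+2B-5B^2},
\]
so $A$ and $B$ are algebraically dependent. Divide the phase space
$\{(y,z,y',z')\neq0\}$ by the scaling of weights $(2,2,3,3)$. In this weighted
projective space the solution runs along an irreducible invariant algebraic curve.
On its normalization $\mathcal C$,
\[
\Omega=\frac{dz}z=\frac{z'}{zA'}\,dA
\]
is a meromorphic differential. We compute its residues, in the spirit of the index
theorem of Camacho and Sad \cite{CS}.

The vector field \eqref{hom} is tangent to exactly three scaling orbits. These are
the equilibria $y=y'=z'=0$ and the similarity solutions $(y,z)=(\chi^{-2},0)$ and
$(3\chi^{-2},-\frac65\chi^{-2})$. At any other point, a branch of $\mathcal C$ is the
image of a regular solution under a finite map, and the residue of $\Omega$ is a
nonnegative rational number.

Consider a branch through the equilibria, with local parameter $s$, passing to a
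double cover if necessary. Put $\xi_1=y/z$, $\xi_2=y'/z^{3/2}$, $\xi_3=z'/z^{3/2}$
and $d\tau=z^{1/2}dx$. The $\xi_i$ vanish at $s=0$, and
\[
\frac{d\xi_1}{d\tau}=\xi_2-\xi_1\xi_3,\qquad
\frac{d\xi_2}{d\tau}=10\xi_1+6\xi_1^2-\tfrac32\xi_2\xi_3 .
\]
The vector $(\xi_1,\xi_2)$ and its $\tau$-derivative therefore vanish to the same
order, so $ds/d\tau$ has a simple zero. Hence $\Omega=\xi_3\,d\tau$ is regular.

Near the similarity solutions we use $\tau=-\frac12\log y$, for which
\[
\frac{dA}{d\tau}=2(A-B),\qquad
\frac{dB}{d\tau}=\frac{(1+2B-5B^2)(3B-A+5AB)}{1+3A}.
\]
The linear part has the eigenvalues $1,4$ at $(0,0)$, and
$i_\pm=(5\pm\sqrt{73})/2$ at $(-\frac25,-\frac25)$. On a branch through either
point, $ds/d\tau=\rho s+O(s^2)$, where $\rho$ is an eigenvalue divided by the
multiplicity of the branch. The residue of $dy/y=-2\,d\tau$ is $-2/\rho$.

At $(-\frac25,-\frac25)$ the ratio of the eigenvalues is negative. Such a singular
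point has exactly two invariant branches, both smooth, one for each eigenvalue
\cite{IY}. Since $A\ne0$ there, the residues of $\Omega$ on them are
$-2/i_\pm=(5\mp\sqrt{73})/12$.

At $(0,0)$ the number $\rho$ is a positive rational. Integrating
$dx=-2(y/y')d\tau$ shows that $y$ and $z$ are Puiseux series in a variable
$\chi=x-x_0$, with $y\sim\chi^{-2}$, $z=o(\chi^{-2})$, and $s$ of the order of
$\chi^\rho$. The lowest noninteger index in these series would be a Fuchs index, so
they are Laurent series. Condition \eqref{quart} gives $t=0$. Hence $z$ has a double
zero in $\chi$, and the residue is $2/\rho>0$. At least one such branch exists,
namely $x=0$.

The residues must add up to zero. The two irrational ones must then be both absent
or both present, and in the latter case their sum is $5/6$. All the others are
nonnegative and one is positive. This is a contradiction.

\subsection{Finiteness in the non-Hamiltonian case}

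With $Y=y+z$, system \eqref{ex} reads
\[
Y''=6Y^2-6z^2+eY-(e+n)z+\kappa+\gamma,\qquad z''=2Yz-2z^2-nz+\gamma .
\]
Put $p=-\varepsilon^{-6}/7$. The functions $\varepsilon^2(Y,z)(\varepsilon x)$ are
holomorphic in $\varepsilon$ for small $x\neq0$. At $\varepsilon=0$ they reduce to
$(\wp(x),0)$, where $\wp'^2=4\wp^3+4$. Their terms of first order in $\varepsilon$
contain only the powers $x^{j-2}$ with $j=1,7,13,\dots$. For $Y$, this term solves
$F''=12\wp F$, whose solutions start at $j=-1$ or $j=6$, so it vanishes. Therefore
\begin{gather*}
\varepsilon^2Y(\varepsilon x)=\wp(x)+O(\varepsilon^2),\qquad
\varepsilon z(\varepsilon x)=-t\psi(x)+\varepsilon\eta(x)+O(\varepsilon^2),\\
\psi''=2\wp\psi,\quad \psi=x^{-1}+O(x^5),\qquad\eta''=2\wp\eta-2t^2\psi^2 .
\end{gather*}

Because $R=0$ for all $p$, the functions $y,y',y'',y'''$ of the two variables
$(\chi,p)$ generate a field of transcendence degree at most two. This field contains
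$Y,Y',z$, which are thus algebraically dependent. Near a generic small $x$, define
new local coordinates $\Lambda=\varepsilon(1+O(\varepsilon^2))$ and
$\tilde x=x+O(\varepsilon^2)$ by
\[
\Lambda^6(Y'^2-4Y^3)=4,\qquad \wp(\tilde x)=\Lambda^2Y .
\]
Then $\Lambda z=-t\psi(\tilde x)+\Lambda\eta(\tilde x)+O(\Lambda^2)$ is an algebraic
function of $\Lambda$ and $\wp(\tilde x)$. Its Taylor coefficient $\eta$ is
therefore algebraic over $\C(\wp)$.

Now let $\psi_\pm=(-\wp'/2\pm1)^{1/3}\sim x^{-1}$. One checks that
$\psi_+\psi_-=\wp$ and $\psi_\pm''=2\wp\psi_\pm$, so that
$\psi=(\psi_++\psi_-)/2$. Consequently
\[
(\psi_+\eta'-\psi_+'\eta)'=-2t^2\psi_+\psi^2
=-\frac{t^2}2\Bigl(1-\frac{\wp'}2+\psi_+''+\frac{\psi_-''}2\Bigr).
\]
Since $t\neq0$, one integration shows that $x$ is algebraic over $\C(\wp(x))$, which
is false. Part (i) is proved.

\subsection{All the solutions in the non-Hamiltonian case}

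For each root $t\ne0$ of \eqref{quart}, system \eqref{ex} has the solution
\begin{equation}\tag{S4}\label{S4}
\begin{gathered}
\beta=2:\qquad y=\frac{z^2}{t^2}-3z+g,\qquad g=-\frac{6t^2+4n+e}4,\\
z'^2=\frac{z^4}{t^2}-4z^3+(2g-n)z^2+2\gamma z+\frac{t^2}2(6g^2+eg+\kappa+3\gamma).
\end{gathered}
\end{equation}
Indeed, the second equation of \eqref{ex} is the derivative of the last relation. In
the first equation the terms $z^4,z^3,z^0$ cancel, the term $z^2$ gives the value of
$g$, and the term $z$ gives \eqref{quart}. The members of \eqref{S4} which are
polynomial in $\operatorname{cn}$ fall under \cite{DN}, and analogous solutions of
the H\'enon--Heiles system appear in \cite{DK}.

Let $e\ne-n$. We know that $y$ is tame, and we claim that $z$ is tame too. Suppose
that $Z$ has a pole at an end. As $h$ is finite there, $y\to0$ and $h\to-\kappa$. By
\eqref{dE}, the differential $y\,dZ=h\,dZ/Z$ is exact, so its residue vanishes and
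$\kappa=0$. (Residue conditions of this kind were used by Hone \cite{Hone}.) But
then $Z=y''/y-6y-e$ is finite at the ends, a contradiction.

Put $F_t=y-z^2/t^2+3z-g$, which depends only on $t^2$. At a pole with $y_1=\pm t$,
the series differs from that of \eqref{S4} only through $y_6$, hence by $O(\chi^4)$
in $y$ and $O(\chi^5)$ in $z$. So $F_t=O(\chi^4)$ there, while $F_t=O(\chi^{-2})$ at
the other poles. There are at most two values of $t^2$. The product of the
corresponding $F_t$ is tame and vanishes at all the poles of $y$, so it is zero.
Thus $F_t\equiv0$ for some $t$, and \eqref{ex} gives \eqref{S4}. Part (ii) is proved.

\subsection{Solutions with three and four poles}

Let $e=-n$. We give the solutions up to the scaling
\begin{equation}\label{scal}
(y,z)(\xi)\to K(y,z)(\sqrt K\xi),\qquad (n,\kappa,\gamma)\to(Kn,K^2\kappa,K^2\gamma).
\end{equation}
Both are Laurent polynomials in a function $f$ with $f'^2=G(f)$. They are checked by
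substituting $d^2/d\xi^2=G\,\partial_f^2+\frac12G_f\,\partial_f$ in \eqref{ex}.

For $L\ne0,1$, put $J=L(L-1)$ and $P=3L^2+26L-5$. The first solution is
\begin{equation}\tag{S5}\label{S5}
\begin{gathered}
G=f\,[\,3f^3-6(L+3)f^2+Pf+10J\,],\\
y=3f^2-3(L+5)f+\frac{15}2\Bigl(L-1+\frac Jf\Bigr),\qquad
z=6f-3\Bigl(L-1+\frac Jf\Bigr),\\
n=-(3L^2-4L+25),\quad\gamma=-30(L-1)(3L-1),\quad\kappa=15(L-1)(8L^2+15L-5).
\end{gathered}
\end{equation}
In \eqref{ex}, both sides of the first equation equal
\begin{multline*}
54f^4-(108L+360)f^3+(63L^2+528L+345)f^2+[90J-3(L+5)P]f\\
-\tfrac{15}2J(5L+19)+\tfrac{15}2JPf^{-1}+\tfrac{225}2J^2f^{-2},
\end{multline*}
and both sides of the second equal
\[
36f^3-54(L+3)f^2+6Pf+J(9L+57)-3JPf^{-1}-45J^2f^{-2}.
\]
When the roots of $G$ are simple, $f$ has two simple poles and one double zero per
period. These give two poles of family I, with $t=\pm\sqrt{12}$, and one of family
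II. The three series are distinct, so $v$ has elliptic order six.

For $\alpha_1\alpha_2=\frac12$ and $\alpha_1\ne\alpha_2$, the second solution is
\begin{equation}\tag{S6}\label{S6}
\begin{gathered}
G=\alpha_1f^2(f+2)^2+4\alpha_2(f-1)^2-4f^3-12f^2+8f,\\
z=f+1-\frac2f,\qquad y=\alpha_1f(f+2)+\frac{4\alpha_2(1-f)}{f^2}-3z,\\
n=-4(\alpha_1+\alpha_2),\qquad\gamma=-10,\qquad\kappa=18n+72 .
\end{gathered}
\end{equation}
The symmetry $f\to-2/f$, $\alpha_1\leftrightarrow\alpha_2$ halves the verification.
The roots of $G$ are generically simple; for instance, $\alpha_1=1$ gives
$G=f^4-6f^2+4f+2$. The poles and zeros of $f$ then give four poles of family I, with
$t=\pm\alpha_1^{-1/2},\pm\alpha_2^{-1/2}$, and $v$ has elliptic order eight.

If $n\ne0$, the exceptional Hamiltonian case is $b=d\neq0$, $ac\ne0$,
$c_0^2=32ac/(5b^2)$. Then $w_1=-9\bb/2$ and
\[
u=a(n+18y+54z),\qquad v=\bb\bigl(n-\tfrac92y\bigr).
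\]
The given value of $n$ fixes $K$ in \eqref{scal}, and $\kappa,\gamma$ fix $K_1,K_2$.

Finally, let the coefficients be real and take $7/10\le L<1$ in \eqref{S5}. Then $K$
is real, and after scaling $f'^2=KG(f)$. At $f=0,\frac12,2$ the cubic $G/f$ takes the
values
\[
10L(L-1)<0,\qquad \tfrac18(92L^2+12L-53)>0,\qquad 16L^2+18L-58<0 .
\]
It therefore has three roots $0<f_1<f_2<f_3$. There is a real periodic $f$
oscillating in $[f_1,f_2]$ if $K>0$, and in $[f_2,f_3]$ if $K<0$. It never vanishes,
so $(u,v)$ is real, smooth and periodic. Part (iii) is proved. Since polynomials of
degree at most two in $\operatorname{cn}$ have elliptic order at most four, these
waves lie outside the class of \cite{DN}, as well as that of \cite{NDC}.

\section{Conclusion and perspectives}

For $c\ne0$, every meromorphic traveling wave of \eqref{pde} is elliptic or
degenerate elliptic, with no genericity assumption. All these waves are known in
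closed form, unless the system is both exceptional and Hamiltonian. For $b=d\neq0$
and $ac\neq0$ this excludes only the speeds given by $c_0^2=32ac/(5b^2)$, and at
these speeds new real periodic waves exist.

Two questions remain open. In the exceptional Hamiltonian case we have not proved
that \eqref{S0}--\eqref{S6} exhaust the solutions; this would require an explicit
bound on the number of poles. We have also not treated $c=0$, where $u$ may have
poles of order four and the normal form \eqref{nf} is no longer available.

\end{document}
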